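# EXACT HIERARCHY OF STATISTICS IN AN ENSEMBLE OF EXTREMAL BLACK HOLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean time dilation factor $\sigma$, equal to the relative effective mass of a probe, in the grand canonical ensemble of extremal black holes introduced by Gavrilik and Nazarenko. No approximation is made, and the spatial distribution of the holes is arbitrary. When the ratio $x$ of probe mass to temperature is at most one, we prove that $\sigma_{\rm FD}<\sigma_{\rm Cl}<\min(\sigma_{\rm BE},\sigma_{\rm Inf})$ at equal mean numbers $\mathcal N$ of holes. Thus Fermi–Dirac statistics gives the strongest dilation, contrary to the earlier conclusion. The curves for Bose–Einstein and infinite statistics cross, and only within $1/15<\mathcal N<13$. At $x=0$ they cross exactly once, in the optimal interval $2/3<\mathcal N<\sqrt2$. For the uniform distribution we find the large-system limit and show that a heavy probe reverses the order of the classical and Bose–Einstein statistics.

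## 1. Introduction

Electric repulsion balances gravitational attraction between extremal black holes (BHs), so that any arrangement of them is static [1, 2]. Strominger argued that such objects obey infinite statistics [3], and the corresponding ideal gases were examined in [4, 5]. To connect statistics with an observable, Gavrilik and Nazarenko [6] averaged the clock rate $\sqrt{-g_{tt}}$ over static configurations. They weighted the number of BHs according to Bose–Einstein (BE), Fermi–Dirac (FD), classical (Cl) and infinite (Inf) statistics.

The calculation of [6] replaces the configuration integral by an expression in which all BHs are equally distant from the probe. The statistics are then compared by plots at $x=0.2$ and $x=1$, and by truncated series at $x=0$. The plots suggest $\sigma_{\rm Cl}<\sigma_{\rm BE}<\sigma_{\rm Inf}$. From the series it is concluded that FD statistics gives the weakest dilation, that is, the largest $\sigma$.

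Our goal is to derive the order of the statistics in the unapproximated model, for the whole range $0\le x\le1$ and for every spatial distribution. We take the statistical weights as given and do not discuss their origin in quantum gravity.

One of our tools is standard: two distributions with equal means and a log-convex ratio have ordered averages of convex functions [7, 8]. Convex ordering of random sums and shot-noise fields is also known [9, 10]. It covers the chain FD, Cl, BE at $x=0$, and we do not claim this special case as new. At $x>0$, however, the probe correlates the BH positions. The quantity to be averaged is then a ratio of two integrals, and its convexity in the BH number is the main thing to prove. The pair BE, Inf needs a further argument, since the ratio of its weights is not log-convex.

Section 2 describes the ensemble and establishes the convexity. Section 3 compares the statistics, and Section 4 discusses the results.

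## 2. Exact Characteristics of the Ensemble

In units $G=c=\hbar=1$, the Majumdar–Papapetrou metric of $N$ holes is

$$ds^2=-U_N^{-2}dt^2+U_N^2\,d\mathbf r^2,\qquad U_N=1+S_N,\qquad S_N=\sum_{i=1}^NY_i,\qquad Y_i=\frac m{|\mathbf r-\mathbf a_i|}.$$

A clock resting at $\mathbf r$ runs at the rate $v_N=1/U_N$, and a probe of mass $m_0$ has the energy $m_0v_N$ there.

We assume only that, before the Gibbs factor is applied, the $Y_i$ are independent and identically distributed on $(0,\infty)$. This allows any density of centres, any position of the probe, and random BH masses. The average over the $Y_i$ is denoted by $\langle\cdot\rangle$.

With $x=m_0/T$, put

$$Q_N=\langle e^{-xv_N}\rangle,\qquad f_N=\frac{\langle v_Ne^{-xv_N}\rangle}{Q_N}.\tag{1}$$

The sequence $Q_N$ is nondecreasing, and $e^{-x}=Q_0\le Q_N\le1$. The partition function of [6] is $\mathcal Z=\sum_Nd_Nz^NQ_N$. It gives

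$$p_N=\frac{d_Nz^NQ_N}{\mathcal Z},\qquad \mathcal N=\sum_NNp_N,\qquad \sigma=\frac{m_*}{m_0}=-\partial_x\ln\mathcal Z=\sum_Np_Nf_N.\tag{2}$$

The weights and their generating functions $\psi(z)=\sum_N d_Nz^N$ are as follows.

| Statistics | $d_N$ | $\psi(z)$ |
|---|---|---|
| FD with $g$ states | $\binom gN$ | $(1+z)^g$ |
| Cl | $1/N!$ | $e^z$ |
| BE | $1$ | $(1-z)^{-1}$ |
| Inf | $d_{2k}=d_{2k+1}=4^{-k}\binom{2k}k$ | $\sqrt{(1+z)/(1-z)}$ |

As $z$ runs through the interval of convergence, $\mathcal N$ increases strictly from $0$ to $\infty$, or to $g$ for FD. Different statistics will always be compared at the same $\mathcal N$, the same $x$ and the same law of $Y$.

Let $\xi(s)=\langle e^{-sY}\rangle$. Writing $1/U=\int_0^\infty e^{-sU}ds$, we obtain

$$\sigma\big|_{x=0}=\int_0^\infty e^{-s}\,\frac{\psi(z\xi(s))}{\psi(z)}\,ds.\tag{3}$$

Below we often use Chebyshev's correlation inequality: two nondecreasing functions of one random variable have nonnegative covariance.

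**An Auxiliary Inequality.** Let $S>0$ be any random variable, and put $\omega(s)=1-\langle e^{-sS}\rangle$ and $\varepsilon=\langle S/(1+S)\rangle$. We show that

$$(1+\varepsilon)\int_0^\infty se^{-s}\omega^2\,ds\le3\int_0^\infty e^{-s}\omega^2\,ds.\tag{4}$$

Take an independent copy $S'$ and define

$$w=\frac S{1+S},\qquad w'=\frac{S'}{1+S'},\qquad h=\frac{w+w'}2,\qquad\theta=\frac1{1+S+S'}.$$

The integrals on the right and on the left of (4) are $\langle k_1\rangle$ and $\langle k_2\rangle$, where

$$k_j=\int_0^\infty s^{j-1}e^{-s}(1-e^{-sS})(1-e^{-sS'})\,ds.$$

Integration gives

$$k_1=2h-1+\theta=ww'(1+\theta),\qquad k_2=ww'\left[1+\theta^2+2(1+\theta)(1-h)\right].\tag{5}$$

Therefore

$$3k_1-(1+h)k_2=ww'\left[\theta(1-\theta)+2h^2(1+\theta)-h(1+\theta^2)\right].$$

Positivity of $k_1$ and concavity of $S/(1+S)$ imply

$$\max(0,1-2h)\le\theta\le\frac{1-h}{1+h}.$$

The last square bracket is concave in $\theta$. At the upper endpoint it equals $2h^2/(1+h)$. At the lower endpoint it equals $4h^2(1-2h)$ if $h\le1/2$, and $h(2h-1)$ otherwise. Hence it is nonnegative, and $3k_1\ge(1+h)k_2$.

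Both $w$ and $k_2$ increase with $S$. By symmetry and the correlation inequality, $\langle hk_2\rangle=\langle wk_2\rangle\ge\varepsilon\langle k_2\rangle$. This proves (4).

**Convexity in the Number of Black Holes.** We now prove that, for every law of $Y$,

$$\Delta_n\equiv f_{n-1}-2f_n+f_{n+1}>0\qquad(n\ge1,\quad0\le x\le1).\tag{6}$$

Fix $n$, and set

$$c=f_n,\qquad\varphi(U)=(U^{-1}-c)\,e^{-x/U},\qquad B_j=\langle\varphi(U_j)\rangle=Q_j(f_j-c).$$

The function $\varphi$ decreases strictly on $U\ge1$, so $B_{n-1}>B_n=0$. Consequently

$$\Delta_n=\frac{B_{n-1}}{Q_{n-1}}+\frac{B_{n+1}}{Q_{n+1}}\ge\frac{B_{n-1}-2B_n+B_{n+1}}{Q_{n+1}}=\frac1{Q_{n+1}}\int\varphi''\,dM,\tag{7}$$

where the positive measure $M$ on $U\ge1$ is defined by

$$\int F\,dM=\Big\langle\int_0^{Y_n}\!\!\int_0^{Y_{n+1}}F(U_{n-1}+r+r')\,dr'\,dr\Big\rangle.$$

With $v=1/U$, one has $\varphi''=v^3P(xv)$, where

$$P(\zeta)=e^{-\zeta}\left[2-4\zeta+\zeta^2+xc\,(2-\zeta)\right].$$

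The function $P$ may change sign. It is, however, convex on $[0,1]$, because

$$P''=e^{-\zeta}\left[12-8\zeta+\zeta^2+xc\,(4-\zeta)\right]>0.$$

Jensen's inequality gives

$$\int\varphi''dM\ge P(x\bar v)\int v^3dM,\qquad\bar v=\frac{\int v^4dM}{\int v^3dM}.\tag{8}$$

It remains to show that $P(x\bar v)>0$. We do this by bounding both $\bar v$ and $c$ through the single number $\varepsilon=1-\langle v_n\rangle\in(0,1)$.

The Laplace transform of $M$ is $e^{-s}\rho(s)/s^2$, with $\rho=\xi^{n-1}(1-\xi)^2$. Thus the integrals in (8) are finite, and

$$\bar v=\frac{\int_0^\infty se^{-s}\rho\,ds}{3\int_0^\infty e^{-s}\rho\,ds}.$$

For $S=S_n$ we have $\omega=1-\xi^n$, and the ratio

$$\frac\rho{\omega^2}=\Big[\sum_{j=0}^{n-1}\cosh\Big(\big(j-\tfrac{n-1}2\big)\ln\xi\Big)\Big]^{-2}$$

is nonincreasing in $s$. By the correlation inequality, replacing $\rho$ with $\omega^2$ cannot decrease $\bar v$. Then (4) yields

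$$\bar v\le q\equiv\frac1{1+\varepsilon}.$$

Next, $(v-c)e^{-xv}$ is concave on $0\le v\le1$, so it lies above its chord. Since $e^{-x}>1/3$, we get $0=B_n\ge(1-\varepsilon)(1-c)/3-\varepsilon c$. Hence

$$c\ge c_0\equiv\frac{1-\varepsilon}{1+2\varepsilon}.$$

The bracket in $P(x\bar v)$ is nonincreasing in $\bar v$ and nondecreasing in $c$. It is therefore at least

$$2-4xq+x^2q^2+xc_0(2-xq).$$

As $c_0\le q$, the $x$-derivative of this expression is at most $-2q$. Its minimum is thus reached at $x=1$, where it equals

$$\frac{2\varepsilon^2-1}{(1+\varepsilon)^2}+\frac{1-\varepsilon^2}{(1+\varepsilon)^2}=\frac{\varepsilon^2}{(1+\varepsilon)^2}>0.$$

Together with (7) and (8), this proves (6).

The function $e^{-x/U}$ is concave for $U\ge1$ and $x\le1$. Integrating its second derivative against $M$, we also see that the sequence $Q_N$ is concave.

**Comparison of Two Ensembles.** Let $p_N$ and $p'_N$ have the same mean. Put $\delta_N=p'_N-p_N$ and

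$$\tau(K)=\sum_{N<K}(K-N)\delta_N=\sum_{N>K}(N-K)\delta_N.\tag{9}$$

Then $\tau(0)=\tau(\infty)=0$, and the second difference of $\tau$ at $K$ is $\delta_K$. The identity

$$F_N\equiv f_N-1+N(1-f_1)=\sum_{1\le K<N}(N-K)\Delta_K$$

leads to

$$\sigma'-\sigma=\sum_{N\ge2}\delta_NF_N=\sum_{K\ge1}\tau(K)\Delta_K.\tag{10}$$

By (6), for $0\le x\le1$ we have $\sigma'>\sigma$ whenever $\tau\ge0$ and $p'\ne p$.

The condition $\tau\ge0$ holds if the indices with $\delta_N<0$ form an interval [7]. Indeed, the two forms of (9) give $\tau\ge0$ at the ends of this interval and outside it, while $\tau$ is concave inside. In particular, it suffices that $d'_N/d_N$ be positive and log-convex on the support of $d$, since $Q_N$ cancels in $p'_N/p_N$.

## 3. Statistics Compared

**Fermi–Dirac and Classical Statistics.** Consider the pairs $(d,d')$ equal to $({\rm FD}_g,{\rm FD}_{g+1})$, $({\rm FD}_g,{\rm Cl})$, $({\rm Cl},{\rm BE})$ and $({\rm Cl},{\rm Inf})$. The quotients of consecutive terms of $d'_N/d_N$ are, respectively,

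$$\frac{g+1-N}{g-N},\qquad\frac1{g-N},\qquad N+1,\qquad2\lfloor N/2\rfloor+1.$$

All of them are nondecreasing in $N$. We arrive at the hierarchy

$$\boxed{\ \sigma_{{\rm FD},g}<\sigma_{{\rm FD},g+1}<\sigma_{\rm Cl}<\min(\sigma_{\rm BE},\sigma_{\rm Inf})\ }\tag{11}$$

It holds for every law of $Y$, all $0\le x\le1$ and all $\mathcal N>0$, with $g>\mathcal N$ in the Fermi terms.

**Bose–Einstein and Infinite Statistics.** The remaining pair has no fixed order. We prove that, for every law of $Y$ and all $0\le x\le1$,

$$\sigma_{\rm Inf}<\sigma_{\rm BE}\quad\text{if }\ 0<\mathcal N\le\tfrac1{15},\qquad\qquad\sigma_{\rm Inf}>\sigma_{\rm BE}\quad\text{if }\ \mathcal N\ge13.\tag{12}$$

Let $p$ be the BE distribution with fugacity $y$, and $p'$ the Inf distribution with fugacity $z$. Then

$$r_N\equiv p'_N/p_N=r_0d_N\lambda^N,\qquad\lambda=z/y,$$

where $d_N$ now denotes the Inf weights. These are nonincreasing and nonconstant, so equality of the means forces $\lambda>1$.

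*The range $\mathcal N\ge13$.* At $y=0.9$, the bounds $Q_0\le Q_N\le eQ_0$ give

$$\sum_N(N-13)y^NQ_N\le10\,Q_0\left[-4+9(e-1)\,0.9^{13}\right]<0.$$

Hence $\mathcal N\ge13$ implies $y>0.9$ and $\lambda<10/9$.

By (10), it is enough to prove $\tau\ge0$. Suppose that $\tau$ has a negative global minimum at $K\ge1$. Then $\delta_K\ge0$, that is, $r_K\ge1$. We exclude three cases.

(i) Let $K$ be even. The sequence $r_{2k}$ is log-convex, and $r_{2k+1}>r_{2k}$. So $r_N\ge1$ either for all $N<K$ or for all $N>K$. By (9), $\tau(K)\ge0$, a contradiction.

(ii) Let $K=1$. Then $\delta_0<0$ and $r_0<1$. Using $p_2\ge yp_1$, we find

$$\tau(3)-\tau(1)=2\delta_0+2\delta_1+\delta_2<2p_1(\lambda-1)-p_2\Big(1-\frac{\lambda^2}2\Big)<p_1\Big(\frac29-\frac{31}{90}\Big)<0.$$

This contradicts minimality.

(iii) Let $K\ge3$ be odd. From $d_{2j+2}/d_{2j}=(2j+1)/(2j+2)$ it follows that $(j+\frac12)d_{2j}^2$ decreases and $(j+\frac14)d_{2j}^2$ increases. Since $r_N\ge r_N/r_K$, we obtain

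$$r_N\ge R_-(N)=\lambda^{N-K}\sqrt{\frac K{N+1}}\qquad(N<K),$$

$$r_N\ge R_+(N)=\lambda^{N-K}\sqrt{\frac{2K-1}{2N+1}}\qquad(N>K).$$

Both $R_\pm$ are convex functions of real $N\ge0$. Define

$$A_K=\frac1K\ln\frac{2K}{K+2},\qquad A'_K=\frac1{38}\ln\Big(1+\frac{40}{2K-1}\Big).$$

Suppose first that $\ln\lambda\le A_K$. Give the indices $N<K$ probabilities proportional to $(K-N)p_N$. Their mean is at most $K/2$. Indeed, for $N\ge1$ these weights are the symmetric ones $N(K-N)$ times $y^NQ_N/N$, which decreases by concavity of $Q_N$.

Now $R_-(K/2)\ge1$, and $R_-$ decreases on $[0,K/2]$ because $\ln\lambda\le A_K\le1/(K+2)$. By Jensen's inequality the average of $r_N$ is at least one. The first form of (9) gives $\tau(K)\ge0$.

Suppose next that $\ln\lambda\ge A'_K$. Give the indices $j\ge1$ probabilities proportional to $jp_{K+j}$. Since $Q_N$ is nondecreasing, their mean satisfies $J\ge(1+y)/(1-y)>19$. The inequality $R_+(K+J)\ge1$ is equivalent to

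$$\ln\lambda\ge\frac1{2J}\ln\Big(1+\frac{2J+2}{2K-1}\Big).$$

The right side decreases in $J$ and equals $A'_K$ at $J=19$, so the inequality holds. Jensen's inequality and the second form of (9) give $\tau(K)\ge0$.

One of the two suppositions always applies, because $A'_K<A_K$:

- for $K=3$, one has $A'_K<0.058$ and $A_K>0.060$;
- for $K=5,7,9,11$, one has $A'_K<0.045$ and $A_K>0.047$;
- for $K\ge13$, one has $KA'_K\le\frac{20}{19}\cdot\frac{13}{25}<0.548<\ln\frac{26}{15}\le KA_K$.

This proves the second part of (12).

*The range $\mathcal N\le1/15$.* We first bound the numbers $F_N$, which are positive for $N\ge2$ by (6). Put $w_i=Y_i/(1+Y_i)$ and $D_N=\sum_{i\le N}w_i-(1-v_N)$. The formula for $k_1$ in (5) gives, by induction,

$$0\le D_N\le2\sum_{i<j}w_iw_j,\qquad w_1w_2\le D_2\le1.$$

Let $\langle\cdot\rangle_*$ be the product average in which each $Y_i$ is reweighted by $e^{xw_i}$. Then $w_*\equiv\langle w_i\rangle_*=1-f_1$, and

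$$1-f_N=\frac{\langle(\sum_iw_i-D_N)e^{-xD_N}\rangle_*}{\langle e^{-xD_N}\rangle_*}\ge Nw_*-2\langle D_N\rangle_*.$$

Thus $F_N\le2N^2w_*^2$. For $N=2$, the factor $e^{-xD_2}$ is nonincreasing in each $Y_i$, so it cannot raise the mean of $w_1+w_2$. Therefore $F_2\ge\langle D_2e^{-xD_2}\rangle_*\ge w_*^2/e$, and

$$F_N\le6N^2F_2.$$

Let $\gamma=Q_1/Q_0$. The bound $\mathcal N\ge1-p_0\ge p_1/(p_0+p_1)$, applied to both ensembles, gives

$$\gamma y,\ \gamma z\le\frac{\mathcal N}{1-\mathcal N}\le\frac1{14},\qquad r_0\le\frac{15}{14}.$$

Concavity of $Q_N$ gives $p_{N+1}/p_N\le\gamma y$. Comparison with a geometric law then yields $\mathcal N\le\gamma y/(1-\gamma y)$. It follows that $\lambda\le(1+\mathcal N)/(1-\mathcal N)\le8/7$.

As $d_N\le1/2$ for $N\ge2$, we have $r_N\le0.7\,(8/7)^{N-2}$. In particular, $\delta_3$ and $\delta_4$ are negative. By (10),

$$\sigma_{\rm Inf}-\sigma_{\rm BE}\le p_2F_2\Big[-0.3+4.2\sum_{N\ge5}N^2\Big(\frac4{49}\Big)^{N-2}\Big]<p_2F_2\,(-0.3+0.07)<0.$$

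This completes the proof of (12).

**The Crossover for a Light Probe.** At $x=0$ the comparison can be made sharp. For every law of $Y$ there is a number $\mathcal N_*$ such that

$$\operatorname{sign}(\sigma_{\rm Inf}-\sigma_{\rm BE})=\operatorname{sign}(\mathcal N-\mathcal N_*),\qquad\frac23<\mathcal N_*<\sqrt2,\tag{13}$$

and neither bound can be improved.

To see this, write $\mathcal N=z/(1-z^2)$, $a=z/(1+z)$, $b=z/(1-z)$ and $u=1-\xi(s)\in(0,1)$. Formula (3) gives

$$\sigma_{\rm Inf}-\sigma_{\rm BE}=\int_0^\infty e^{-s}\left[\sqrt{\frac{1-au}{1+bu}}-\frac1{1+\mathcal Nu}\right]ds=a\mathcal N^2\int_0^\infty e^{-s}u^2\,\frac{u_*-u}H\,ds.\tag{14}$$

Here we used $a+b=2\mathcal N$ and introduced

$$u_*=1+2z-\frac1z,\qquad H=(1+\mathcal Nu)^2\sqrt{1+ab\,u(2-u)}+(1+\mathcal Nu)(1+bu).$$

The function $u_*$ increases with $z$. It equals $0$ at $z=1/2$, where $\mathcal N=2/3$, and $1$ at $z=1/\sqrt2$, where $\mathcal N=\sqrt2$. Hence (14) is negative for $\mathcal N\le2/3$ and positive for $\mathcal N\ge\sqrt2$.

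Let $1/2\le z\le1/\sqrt2$. The logarithmic $z$-derivatives of $1+\mathcal Nu$, of $1+bu$ and of the square root in $H$ are nonnegative. They are bounded by their values at $u=1$, namely

$$\frac{1+z^2}{(1-z^2)(1+z-z^2)}\le\frac52,\qquad\frac1{1-z}\le2+\sqrt2,\qquad\frac z{1-z^2}\le\sqrt2.$$

Thus $0\le\partial_z\ln H\le7$. Since $|u_*-u|\le1$ and $2+z^{-2}\ge4$,

$$\partial_z\Big[e^{7z/2}\,\frac{u_*-u}H\Big]=\frac{e^{7z/2}}H\Big[2+\frac1{z^2}+(u_*-u)\Big(\frac72-\partial_z\ln H\Big)\Big]>0.$$

So (14), multiplied by the positive factor $e^{7z/2}/(a\mathcal N^2)$, increases strictly on this interval. Its zero is therefore unique.

For optimality, take $Y$ constant and fix $z\in(1/2,1/\sqrt2)$. By dominated convergence, (14) has the sign of $u_*>0$ as $Y\to0$, and the sign of $u_*-1<0$ as $Y\to\infty$. Hence $\mathcal N_*$ tends to $2/3$ and to $\sqrt2$ in these limits.

**Large Uniform System.** We now take the distribution used in [6]: the centres are uniform in the shell $m<|\mathbf a|<R$ around the probe, and $\mu=m/R$. The density of $Y$ is $3\mu^3Y^{-4}/(1-\mu^3)$ on $[\mu,1]$, so that

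$$\bar\mu\equiv\langle Y\rangle=\frac{3\mu(1+\mu)}{2(1+\mu+\mu^2)},\qquad\frac{\operatorname{Var}Y}{\bar\mu}=\frac{\mu(1-\mu)^2}{2(1+\mu)(1+\mu+\mu^2)}\le\frac\mu2.$$

From here on, $t$ denotes $\bar\mu N$. Then

$$\Big\langle\Big(v_N-\frac1{1+t}\Big)^2\Big\rangle\le\Big\langle\frac{(S_N-t)^2}{U_N(1+t)^2}\Big\rangle=\langle v_N\rangle-\frac1{1+t}\le\frac{\mu t}{2(1+t)^2}\le\frac\mu8.\tag{15}$$

At $x=0$ this gives, for all weights and fugacities,

$$0\le\sigma-\frac1{\psi(z)}\sum_N\frac{d_Nz^N}{1+\bar\mu N}\le\frac\mu8.\tag{16}$$

The mean field formula of [6] has $\mu$ in place of $\bar\mu\simeq3\mu/2$.

Fix any $x\ge0$, and let $\mu\to0$ with $\bar\mu\mathcal N\to\Lambda\in(0,\infty)$. Denote by $\Sigma_\kappa$ the mean of $1/(1+t)$ under the density on $t>0$ proportional to

$$t^{\kappa-1}\exp\Big(-\alpha t-\frac x{1+t}\Big),$$

where $\alpha>0$ is fixed by requiring the mean of $t$ to be $\Lambda$. Then

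$$\sigma_{\rm FD},\,\sigma_{\rm Cl}\to\frac1{1+\Lambda},\qquad\sigma_{\rm BE}\to\Sigma_1,\qquad\sigma_{\rm Inf}\to\Sigma_{1/2},\qquad\frac1{1+\Lambda}<\Sigma_1<\Sigma_{1/2}.\tag{17}$$

Indeed, by (15), $Q_N-e^{-x/(1+t)}$ and $f_N-1/(1+t)$ tend to zero uniformly in $N$. For Cl and FD (with any $g>\mathcal N$), $p_N$ differs from a Poisson or binomial law by a factor between $e^{-x}$ and $e^x$. Hence $\operatorname{Var}N\le e^{2x}\mathcal N$, and $t$ concentrates at $\Lambda$.

For BE and Inf, $d_N\sim{\rm const}\cdot N^{\kappa-1}$ with $\kappa=1$ and $\kappa=1/2$. After the substitution $z=e^{-\alpha\bar\mu}$, the sums (2) become Riemann sums. They converge by domination, locally uniformly in $\alpha$. The limiting mean of $t$ decreases strictly from $\infty$ to $0$ with $\alpha$, which fixes the limit of $\alpha$.

The first inequality in (17) is Jensen's. The second follows from the comparison argument of Section 2, with integrals in place of sums, since $t^{-1/2}$ is log-convex.

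At $x=0$ the integrals are

$$\Sigma_1=\frac{e^{1/\Lambda}}\Lambda E_1\Big(\frac1\Lambda\Big),\qquad\Sigma_{1/2}=\sqrt{\frac\pi{2\Lambda}}\;e^{1/(2\Lambda)}\operatorname{erfc}\frac1{\sqrt{2\Lambda}},$$

where $E_1$ is the exponential integral. For large $\Lambda$ the three limits then behave as $1/\Lambda$, $(\ln\Lambda)/\Lambda$ and $\sqrt{\pi/(2\Lambda)}$.

**Heavy Probe.** Some restriction on $x$ in (11) is necessary, even for the uniform shell. Put $L=\ln(1/\mu)$ and $x=18L$, and let $\mu\to0$ with $\bar\mu\mathcal N\to7/4$. We show that

$$\sigma_{\rm Cl}\to\frac4{11},\qquad\sigma_{\rm BE}\to\frac13,\tag{18}$$

so that $\sigma_{\rm BE}<\sigma_{\rm Cl}$ for small $\mu$. Below, $\eta>0$ is an arbitrarily small constant.

The Gibbs factor can be written as

$$e^{-x/U}=\mu^{10-2(U-1)+I(U)},\qquad I(U)=\frac{2(U-3)^2}U.$$

The average of $e^{2LY}-1-2LY$ receives $O(L^2\mu^{3/2})$ from $Y\le1/4$, and $O(\mu^3\cdot\mu^{-2})$ from $Y>1/4$. Hence $\langle e^{2LY}\rangle\le e^{(2L+C)\bar\mu}$ with a constant $C$. For every set $A$ it follows that

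$$\big\langle e^{-x/U_N}\,\mathbf 1_{U_N\in A}\big\rangle\le e^{Ct}\,\mu^{10-2t+\inf_AI}.\tag{19}$$

For $t$ in a compact subset of $(0,\infty)$ we also have two lower bounds,

$$Q_N\ge\mu^{18/(1+t)+o(1)},\qquad Q_N\ge\mu^{10+o(1)}.\tag{20}$$

The first holds because $\operatorname{Var}S_N\to0$. For the second, two of the $Y_i$ exceed $1-\eta$ with probability at least ${\rm const}\cdot(N\mu^3)^2$, which is of order $\mu^4$. On that event $U_N\ge3-2\eta$.

*Classical statistics.* Here $p_N$ is at most $\mu^{-18}$ times a Poisson probability. At fixed $\bar\mu z$, Poisson deviations of $t$ larger than $\eta$ are exponentially small in $1/\mu$. So $t$ concentrates at $\bar\mu z$, and its mean has the same limit. Monotonicity of $\mathcal N$ in $z$ then forces $\bar\mu z\to7/4$.

Take $t\to7/4$. Since $\langle Y^4\rangle=O(\mu^3)$, we have $\langle(S_N-t)^4\rangle=O(\mu^2)$. The contributions to $Q_N$ from $|U_N-1-t|>\eta$ are bounded as follows:

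- the range $U_N<1+t-\eta$ gives at most $\mu^{18/(1+t-\eta)}$;
- the range $1+t+\eta<U_N\le2+t$ gives $O(\mu^{2+18/(2+t)})$, by the fourth moment;
- the range $U_N>2+t$ gives the same bound, by (19).

Because $2+24/5>72/11$, all three are negligible against the first bound in (20). Thus $f_N\to4/11$, and $\sigma_{\rm Cl}\to4/11$.

*Bose–Einstein statistics.* Write $z^N=\mu^{\alpha t}$. We first show that $\alpha\to2$.

For fixed $\alpha>2$, a window of small positive $t$ gives $\bar\mu\mathcal Z\ge\mu^{10+o(1)}$ by (20). By (19), the terms with $t>\eta$ contribute at most $\mu^{10+(\alpha-2)\eta+o(1)}$, even when multiplied by $t$. So $\bar\mu\mathcal N\to0$.

For fixed $0<\alpha<2$, a window near $t=2$ gives $\bar\mu\mathcal Z\ge\mu^{6+2\alpha+o(1)}$. The terms with $t<2-\eta$ contribute at most $\mu^{6+2\alpha+(2-\alpha)\eta+o(1)}$. So $\liminf\bar\mu\mathcal N\ge2$.

By monotonicity, $\bar\mu\mathcal N\to7/4$ therefore requires $\alpha\to2$. In that case $\bar\mu\mathcal Z\ge\mu^{10+o(1)}$.

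Since $Y_i\ge\mu\ge2\bar\mu/3$, we have $U_N\ge1+2t/3$. Hence $|U_N-3|>\eta$ implies $I(U_N)\ge c_\eta(1+t)$ with some $c_\eta>0$. By (19), these configurations contribute only $O(\mu^{10+c_\eta})$ to $\bar\mu\mathcal Z$. So $U_N$ concentrates at $3$ in the full Gibbs measure, and (18) is proved.

## 4. Discussion

The hierarchy (11) has a simple meaning. By (6), each added BH slows the clock less than the previous one. At a given mean number, fluctuations of $N$ therefore weaken the dilation. The Pauli principle suppresses these fluctuations, and so it strengthens the dilation.

Our results confirm the observation of [6] that $\sigma_{\rm Cl}$ lies below $\sigma_{\rm BE}$ and $\sigma_{\rm Inf}$. They amend that work in three respects.

1. At equal $\mathcal N$, FD statistics gives the smallest $\sigma$ of the four. The fugacity series of [6] in fact agree with this once they are re-expanded at equal $\mathcal N$. They give $\sigma_{\rm BE}-\sigma_{{\rm FD},1}=2\mu^2\mathcal N^2/[(1+\mu)(1+2\mu)]+O(\mathcal N^3)$.
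2. The inequality $\sigma_{\rm Inf}>\sigma_{\rm BE}$ holds at large mean numbers and is reversed at small ones, as specified in (12) and (13).
3. The approximation of [6] amounts to setting $Y\equiv\mu$. By (16), it misses a factor $3/2$ in the potential even as $\mu\to0$. It also makes $f_N$ convex for every $x$, and so cannot display the reversal (18), which is caused by BHs drawn close to the probe.

We have kept the name "infinite statistics" for the weights of [6], which come from Medvedev's distribution [4]. Meljanac, Mileković and Ristić [5] showed that this distribution differs from that of free quons, whose grand partition function is a geometric series. If quon weights are preferred, they are described by our BE formulas after a rescaling of $z$.

Some questions remain open. The constants $1/15$ and $13$ have not been optimized, and uniqueness of the crossover is proved only at $x=0$. The largest $x_c$ such that (11) holds for all $x\le x_c$ and all spatial distributions satisfies $1\le x_c<\infty$, but we have not determined it. Finally, as in [6], statistics enters only through $d_N$, so exchange correlations between the BH positions are not included.

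## References

[1] S. D. Majumdar, Phys. Rev. **72**, 390 (1947); A. Papapetrou, Proc. R. Irish Acad. A **51**, 191 (1947).

[2] J. B. Hartle and S. W. Hawking, Commun. Math. Phys. **26**, 87 (1972).

[3] A. Strominger, Phys. Rev. Lett. **71**, 3397 (1993).

[4] M. V. Medvedev, Phys. Rev. Lett. **78**, 4147 (1997).

[5] S. Meljanac, M. Mileković and R. Ristić, *On infinite quon statistics and "ambiguous" statistics*, arXiv:hep-th/9911204.

[6] A. M. Gavrilik and A. V. Nazarenko, *Statistics effects in extremal black holes ensemble*, arXiv:1907.05095.

[7] W. Whitt, *Uniform conditional variability ordering of probability distributions*, J. Appl. Probab. **22**, 619 (1985).

[8] Y. Yu, *Relative log-concavity and a pair of triangle inequalities*, arXiv:1010.2043.

[9] J. Bérard and N. Juillet, *A coupling proof of convex ordering for compound distributions*, arXiv:1910.07218.

[10] B. Błaszczyszyn and D. Yogeshwaran, *Directionally convex ordering of random measures, shot noise fields and some applications to wireless communications*, arXiv:0806.3180; *On comparison of clustering properties of point processes*, arXiv:1111.6017.
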